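\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,enumerate}
\usepackage[all]{xy}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Inf}{\mathrm{Inf}}
\renewcommand{\inf}{\mathrm{inf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Derived de Rham cohomology and the exactness of completion}
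\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Bhatt's theorem identifying Hodge-completed derived de Rham cohomology with Hartshorne's algebraic de Rham cohomology for all finite type morphisms of noetherian $\Q$-schemes. On a Tate resolution, the comparison reduces to one between two adic completions of a single complex of finite modules over a noetherian ring. The two ideals agree modulo boundaries, so the theorem follows from the exactness of completion.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

There are two classical ways to repair the de Rham complex of a singular variety $X$ in characteristic $0$. Hartshorne \cite{Har75} embeds $X$ in a smooth variety and completes the ambient de Rham complex along $X$. Illusie \cite[\S VIII.2]{Ill72} resolves $\calO_X$ by polynomial algebras and completes the de Rham complex of the resolution for its Hodge filtration. Illusie proved that the results agree when $X$ is lci \cite[Corollary VIII.2.2.8]{Ill72}, and Bhatt removed this hypothesis \cite[Theorem 4.10, Corollary 4.27, Remark 4.28]{Bha12}. The purpose of this note is to prove his theorem using only elementary commutative algebra.

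\begin{theorem*}[Bhatt]
For every finite type morphism $f:X \to Y$ of noetherian $\Q$-schemes, there is a natural map $\widehat{\dR}_{X/Y} \to \Omega^H_{X/Y}$ of filtered $f^{-1}\calO_Y$-algebras, from the Hodge-completed derived de Rham complex to Hartshorne's complex, which becomes an equivalence when the filtrations are forgotten.
\end{theorem*}

The objects and the map are defined in \S\ref{ss:statement}. We assume neither that $f$ is flat, nor that $X$ embeds globally in a smooth $Y$-scheme.

The proof in \cite{Bha12} passes through an intermediate object, the Adams completion of a surjection of rings. It combines Carlsson's theorem on this completion, Quillen's convergence theorem for simplicial ideals, descent for exterior powers of the cotangent complex, and the Cech--Alexander description of Hartshorne's complex. Antieau \cite[\S 7]{Ant25} has given another proof, organised around a derived Gauss--Manin connection; Adams completions and a connectivity estimate appear there too. Related comparisons of completions have been obtained from derived Rees algebras in \cite[Appendix A]{HL20} and \cite{GH25}. These methods also yield results for non-noetherian rings, which we do not address. Our argument needs none of them. Its one substantial input is that {\em adic completion is an exact functor on finitely generated modules over a noetherian ring} \cite[Proposition 10.12]{AM69}.

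Over a field, the theorem has a precursor in the computation of periodic cyclic homology by Feigin--Tsygan \cite{FT85} and Emmanouil \cite{Emm95}; see \cite[Theorem 3.56]{EP21} for this history, and \cite{CCMT18} for a different short proof of the Feigin--Tsygan theorem. The idea of comparing the de Rham algebra of a free differential graded resolution with the adically filtered de Rham complex of an embedding comes from that literature (see also \cite{BV88}). We also borrow the filtration of Katz--Oda \cite{KO68}, which underlies Antieau's proof as well. The contribution of this note is the proof of Proposition \ref{prop:key}. It is modelled on the familiar observation that a noetherian differential graded algebra with finite terms can be completed along its $H^0$ without changing its cohomology.

\subsection*{A sketch of the proof}
Consider a surjection $A \to B = A/(g_1,\dots,g_r)$. Choose a Tate resolution $T \to B$, with variables $y_i$ in degree $-1$ satisfying $\partial y_i = g_i$, and finitely many variables in each lower degree. In the de Rham algebra $\Omega_T$, the forms $dy_i$ have total degree $0$, and all other generators have negative degree. So $\Omega_T$ is a complex of finite free modules over the noetherian ring $A[dy_1,\dots,dy_r]$. Its completion along the ideal $(dy_i)$ is Illusie's complex. By the Poincar\'e lemma, its completion along $(dy_i,g_i)$ is Hartshorne's complex. Both completions commute with taking cohomology. They agree on cohomology because the total differential $D$ satisfies
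\[ Dy_i = g_i + dy_i. \]
For a general finite type map, $T$ also has finitely many variables $x$ in degree $0$, and one first filters by the number of $dx$'s.

\subsection*{Organisation of this note}
In \S\ref{sec:dg} we set up the two filtrations and prove two standard lemmas about them. The argument just sketched occupies \S\ref{sec:completions}. The theorem is deduced, for rings and then for schemes, in \S\ref{sec:main}.

\subsection*{Notation and conventions}
All rings are $\Q$-algebras, and complexes are graded cohomologically. A cdga is a graded-commutative differential graded algebra, and $R[y]$ is the free graded-commutative $R$-algebra on a set $y$ of homogeneous variables. The functors $\Sym^w$ are taken over $\Q$. They preserve quasi-isomorphisms, being direct summands of tensor powers.

Filtrations are decreasing, with $\Fil^n K = K$ for $n \leq 0$; similarly, non-positive powers of an ideal are the unit ideal. A {\em filtered equivalence} is a filtered map that is a quasi-isomorphism on every $\gr^n$, or equivalently on every quotient by $\Fil^n$. Such a map induces an equivalence of the completions $\widehat{K} := R\lim_n K/\Fil^n$, together with their filtrations. For complexes of modules, $\widehat{K}$ is the termwise limit, since the transition maps are surjective. The completion of a sheaf of filtered cdgas is regarded as a filtered $E_\infty$-algebra.

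For a simplicial object $K_\bullet$ in complexes, $|K_\bullet|$ is the direct sum total complex of its normalisation. This functor is exact, preserves levelwise quasi-isomorphisms, and is the identity on constant objects. Through the shuffle product, it takes simplicial filtered cdgas to filtered cdgas.

\section{Some differential graded algebra}
\label{sec:dg}

Throughout this section we fix a ring map $A \to B$. No finiteness assumptions are needed yet.

\begin{construction}
\label{cons:filtrations}
A {\em presentation} of $B$ is an $A$-cdga $(R,\partial)$ in degrees $\leq 0$ with a surjection $R \to B$ of $A$-cdgas, which need not be a quasi-isomorphism. Maps of presentations are maps over $B$. We call $R$ {\em free} if its underlying graded algebra has the form $A[y]$.

Let $\Omega_R = \bigoplus_{q \geq 0} \Omega^q_R$ be the de Rham algebra of $R$ over $A$. It is the graded-commutative $R$-algebra generated by symbols $dr$ of degree $\deg(r)+1$, subject to $A$-linearity and the Leibniz rule, and $\Omega^q_R$ is the module of $q$-forms. The maps $d$ and $\partial$ extend to anticommuting derivations of square zero, and we regard $\Omega_R$ as a cdga with differential $D = d + \partial$. If $R' = R[y]$ as graded algebras, then $\Omega_{R'} = \Omega_R[y,dy]$.

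Put $I = \ker(R \to B)$, and let $J$ be the dg ideal $\ker(\Omega_R \to R \to B)$. The {\em Hodge} and {\em infinitesimal} filtrations on $\Omega_R$ are
\[ \Fil^n_H = \bigoplus_{q \geq n} \Omega^q_R \qquad \text{and} \qquad \Fil^n_\inf = J^n = \bigoplus_{q \geq 0} I^{n-q}\, \Omega^q_R. \]
We denote the resulting filtered cdgas by $\Hdg(R)$ and $\Inf(R)$. The identity of $\Omega_R$ is a filtered map
\[ \gamma_R:\Hdg(R) \to \Inf(R), \]
natural in $R$.
\end{construction}

The infinitesimal filtration is largely insensitive to the presentation:

\begin{lemma}[Poincar\'e lemma]
\label{lem:poincare}
A map $R \to R'$ of presentations induces a filtered equivalence $\Inf(R) \to \Inf(R')$ in each of the following cases:
\begin{enumerate}[\upshape (a)]
\item $R' = R[y]$ as a graded $R$-algebra;
\item $R$ and $R'$ are free;
\item $R$ and $R'$ are ordinary rings, and $R'$ is formally \'etale over a polynomial $R$-algebra.
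\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $R \to B$ is surjective, we may translate the variables of degree $0$ by elements of $R$ so that every variable maps to $0$ in $B$. As $Dy = dy + \partial y$ with $\partial y \in R[y]$, the elements $y, Dy$ freely generate $\Omega_{R'}$ over $\Omega_R$. Thus $\Omega_{R'} = \Omega_R \otimes_\Q \Sym(V)$ as cdgas, where $V$ is the acyclic complex with $\Q$-basis $y, Dy$. The map to $B$ kills $V$, so
\[ \Omega_{R'}/\Fil^n_\inf = \bigoplus_{0 \leq w < n} \big(\Omega_R/\Fil^{n-w}_\inf\big) \otimes_\Q \Sym^w(V). \]
The summands with $w > 0$ are acyclic.

(b) Factor the map as $R \to R \otimes_A R' \to R'$. Case (a) applies to the first arrow, and also to the section $R' \to R \otimes_A R'$ of the second.

(c) By (a), we may assume that $R \to R'$ is formally \'etale. Let $I$ and $I'$ be the kernels of the maps to $B$, and let $n \geq 1$. The map $R' \to B$ lifts to an $R$-algebra map $R' \to R/I^n$, which kills $I'^n$. By uniqueness of lifts, it induces an inverse to $R/I^n \to R'/I'^n$. Finally, $\Omega_R/\Fil^n_\inf$ depends only on $R/I^n \to B$, because $\Fil^n_\inf$ contains $I^n$ and $d(I^n)$.
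\end{proof}

Derived de Rham cohomology is defined by simplicial resolutions, whereas we shall compute with differential graded ones. The bar construction connects the two.

\begin{construction}
\label{cons:bar}
For an $A$-cdga $R$, let $G(R) = A \otimes_\Q \Sym(R)$ be the free $A$-cdga on the complex of $\Q$-vector spaces underlying $R$. The comonad $G$ gives an augmented simplicial cdga $G_\bullet R \to R$ with $G_m R = G^{m+1}(R)$. If $R$ is a presentation of $B$, then each $G_m R$ is a free presentation. The augmentation $G_\bullet B \to B$ is a resolution by polynomial $A$-algebras, as it acquires an extra degeneracy on underlying vector spaces \cite[\S 8.6]{Wei94}.
\end{construction}

\begin{lemma}
\label{lem:bar}
Let $T$ be a free presentation such that $T \to B$ is a quasi-isomorphism. Then the horizontal maps in the commutative diagram
\[ \xymatrix{
|\Hdg(G_\bullet B)| \ar[d]_{\gamma} & |\Hdg(G_\bullet T)| \ar[l] \ar[r] \ar[d]_{\gamma} & \Hdg(T) \ar[d]^{\gamma_T} \\
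|\Inf(G_\bullet B)| & |\Inf(G_\bullet T)| \ar[l] \ar[r] & \Inf(T)
} \]
are filtered equivalences.
\end{lemma}
\begin{proof}
For the bottom row, apply Lemma \ref{lem:poincare}(b) in each simplicial degree. For the top row, we check on $\gr^q_H = (\Omega^q,\partial)$. Both $G$ and the functor
\[ R \mapsto \Omega^q_{G(R)} = A \otimes_\Q \Sym(R) \otimes_\Q \Sym^q(R[-1]) \]
preserve quasi-isomorphisms. Hence $\Omega^q_{G_m T} \to \Omega^q_{G_m B}$ is a quasi-isomorphism for each $m$, which settles the left arrow.

For the right arrow, forget $\partial$ for a moment. As $T$ is free, $G(T) \to T$ has a section $s$ in graded $A$-algebras. The maps $G^m(s)$ for $m \geq 0$ induce, with alternating signs, a contraction of the complex of graded modules
\[ \cdots \to \Omega^q_{G_1 T} \to \Omega^q_{G_0 T} \to \Omega^q_T \to 0. \]
All these modules lie in degrees $\leq q$. So on restoring $\partial$ we get a double complex with exact rows and finitely many terms in each total degree, and its total complex is acyclic.
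\end{proof}

\section{The two completions}
\label{sec:completions}

In this section $A$ is noetherian and $B$ is a finite type $A$-algebra. We show that $\gamma_T$ becomes a quasi-isomorphism after completion when $T$ is a sufficiently small resolution. Such resolutions are supplied by Tate's process of killing cycles \cite{Tat57}.

\begin{lemma}[Tate]
\label{lem:tate}
There is a free presentation $T$, with finitely many variables in each degree, such that $T \to B$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Start from a surjection $A[x] = A[x_1,\dots,x_m] \to B$, and adjoin finitely many variables of degree $-1$ whose differentials generate its kernel. Then, for $k = 1,2,\dots$, adjoin variables of degree $-k-1$ whose differentials are cycles generating $H^{-k}$ of the algebra built so far. Finitely many suffice, as the terms of that algebra are finite $A[x]$-modules. This step kills $H^{-k}$ and leaves the cohomology in degrees $> -k$ unchanged. Let $T$ be the union.
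\end{proof}

The next statement is the heart of the proof.

\begin{proposition}
\label{prop:key}
Let $T$ be a free presentation with finitely many variables in each degree, such that $H^0(T) \to B$ is an isomorphism. Then $\gamma_T$ induces a quasi-isomorphism
\[ \lim_n \Omega_T/\Fil^n_H \to \lim_n \Omega_T/\Fil^n_\inf. \]
\end{proposition}
\begin{proof}
Write $T = A[x,y,z]$, where $x_1,\dots,x_m$ have degree $0$, $y_1,\dots,y_r$ have degree $-1$, and the variables $z$ have degrees $\leq -2$. Put $g_i = \partial y_i \in A[x]$, so that $B = A[x]/(g)$. Since $D(dx_i) = 0$, we may form the cdga
\[ K := \Omega_T/(dx) = A[x,y,z,dy,dz]. \]
The two filtrations induced on $K$ are
\[ \Fil^n_H K = (dy,dz)^n \qquad \text{and} \qquad \Fil^n_\inf K = (g,y,z,dy,dz)^n. \]

We first reduce to comparing the two completions of $K$. Let $\Lambda^p$ be the $\Q$-span of the $p$-fold products of the $dx_i$. For either filtration, there are decompositions of graded modules
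\[ \Omega_T/\Fil^n = \bigoplus_{p=0}^m \Lambda^p \otimes_\Q K/\Fil^{n-p}, \]
compatible with $n$ and with $\gamma_T$. The sums over $p \geq p_0$ are subcomplexes, being the images of the dg ideals $(dx)^{p_0}$, and the differential on their successive quotients is that of $K$, up to sign. Hence either completion of $\Omega_T$ has a finite filtration whose graded pieces are finite sums of shifts of the corresponding completion of $K$. It therefore suffices to treat $K$.

The cdga $K$ lies in degrees $\leq 0$, and $S := K^0 = A[x,dy]$ is a noetherian ring. As $K^1 = 0$, the differential $D$ kills $S$, and so is $S$-linear. The remaining variables $y,z,dz$ have negative degrees, with finitely many in each degree. Thus $K$ is a complex of finite free $S$-modules. Consider the ideals
\[ \fa = (dy_1,\dots,dy_r) \ \subset \ \fb = (dy_1,\dots,dy_r,g_1,\dots,g_r) \]
of $S$. A product of homogeneous elements of $K$ of total degree $-j$ has at most $j$ factors of negative degree. For $n \geq j \geq 0$, this gives
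\[ \fa^n K^{-j} \subset \Fil^n_H K^{-j} \subset \fa^{n-j} K^{-j} \qquad \text{and} \qquad \fb^n K^{-j} \subset \Fil^n_\inf K^{-j} \subset \fb^{n-j} K^{-j}. \]
So the map in question is the map $K^\wedge_\fa \to K^\wedge_\fb$ between termwise adic completions. Completion is exact on finite $S$-modules, so the induced map on $H^{-j}$ is the natural map
\[ M^\wedge_\fa \to M^\wedge_\fb, \qquad \text{where } M = H^{-j}(K). \]
But $g_i + dy_i = Dy_i$ is a boundary in the cdga $K$, and hence annihilates $M$. Therefore $\fa^n M = \fb^n M$ for all $n$, and this map is an isomorphism.
\end{proof}

\begin{example}
Let $B = A/(g)$ for a non-zero-divisor $g$, and take $T = A[y]$ with $\partial y = g$. Writing $u = dy$, we have
\[ \Omega_T = \Big( A[u] \xrightarrow{\ g+u\ } A[u] \Big) \]
in degrees $-1$ and $0$. Its cohomology is $A$, on which $u$ acts as $-g$. The Hodge filtration is the $u$-adic one, and the completed complex has cohomology $A[[u]]/(g+u)$, which is the $g$-adic completion of $A$. For an arbitrary ideal the complex may be infinitely long, but its terms remain finite over $A[u_1,\dots,u_r]$, and that is all the proof requires.
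\end{example}

\section{Derived de Rham cohomology and Hartshorne's complex}
\label{sec:main}

It remains to recognise the two completions as the complexes of Illusie and Hartshorne.

\subsection{Statement of the main theorem}
\label{ss:statement}

We treat two settings in parallel. In the {\em affine} setting, $A \to B$ is a finite type map of noetherian rings. In the {\em global} setting, $f:X \to Y$ is a finite type map of noetherian $\Q$-schemes, and $A \to B$ is the map of sheaves $f^{-1}\calO_Y \to \calO_X$. The constructions of \S\ref{sec:dg} make sense for sheaves and commute with passage to stalks. In both settings, put $P_\bullet = G_\bullet B$.

\begin{construction}
The {\em Hodge-completed derived de Rham complex}, written $\widehat{\dR}_{B/A}$ or $\widehat{\dR}_{X/Y}$, is the completion of $|\Hdg(P_\bullet)|$. Its graded pieces are $\wedge^q L_{B/A}[-q]$. As usual, the choice of polynomial resolution is immaterial. In particular, the standard resolution used in \cite[\S VIII.2.1]{Ill72} maps naturally to $P_\bullet$, and this map induces a filtered equivalence since both resolutions compute $\wedge^q L_{B/A}$.
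\end{construction}

\begin{construction}
\label{cons:hartshorne}
In the affine setting, choose a surjection $F = A[x_1,\dots,x_m] \to B$. In the global setting, suppose first that there is an immersion $i:X \to Z$ into a smooth $Y$-scheme, and put $F = i^{-1}\calO_Z$. With $I = \ker(F \to B)$, {\em Hartshorne's complex}, written $\Omega^H_{B/A}$ or $\Omega^H_{X/Y}$, is the $I$-adic completion of $\Omega_F$. Its infinitesimal Hodge filtration has quotients
\[ \Inf(F)/\Fil^n = \Big( F/I^n \to \Omega^1_F/I^{n-1}\Omega^1_F \to \Omega^2_F/I^{n-2}\Omega^2_F \to \cdots \Big). \]
In other words, it is the completion of $\Inf(F)$. Here $\lim = R\lim$ for sheaves as well: the terms above are finite extensions of coherent $\calO_X$-modules, so on affine opens they have no higher cohomology and the transition maps are surjective on sections.

For general $X$, choose a finite open cover $\{U_a\}$ with immersions $U_a \to Z_a$ into smooth $Y$-schemes, and embed each $U_{a_0} \cap \dots \cap U_{a_p}$ in $Z_{a_0} \times_Y \dots \times_Y Z_{a_p}$. Then $\Omega^H_{X/Y}$ is the Cech totalisation of the derived pushforwards to $X$ of the complexes attached to these embeddings; compare \cite[\S II.1]{Har75}.
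\end{construction}

\begin{construction}
\label{cons:map}
Given $F$ as in Construction \ref{cons:hartshorne}, consider the maps of filtered $A$-cdgas
\begin{equation}
\label{eq:zigzag}
|\Hdg(P_\bullet)| \xrightarrow{\ \gamma\ } |\Inf(P_\bullet)| \xrightarrow{\ \alpha\ } |\Inf(P_\bullet \otimes_A F)| \xleftarrow{\ \beta\ } \Inf(F).
\end{equation}
The maps $\alpha$ and $\beta$ are filtered equivalences. Indeed, this can be checked in each simplicial degree, and on stalks in the global setting. There $P_m$ is a polynomial $A$-algebra and $F$ is formally \'etale over one, so Lemma \ref{lem:poincare}(a) applies to $\beta$, and Lemma \ref{lem:poincare}(c) applies to $\alpha$. Thus Hartshorne's complex is identified, as a filtered algebra, with the completion of $|\Inf(P_\bullet)|$, which involves no choices.

Diagram \eqref{eq:zigzag} is strictly functorial in $A \to F \to B$. Hence this identification is compatible with Hartshorne's isomorphisms for a change of embedding, which are induced by the projections from $Z \times_Y Z'$. It also extends to general $X$. Namely, by functoriality, $\alpha$ and $\beta$ identify the Cech diagram defining $\Omega^H_{X/Y}$ with the Cech diagram of the single complex $|\Inf(P_\bullet)|^\wedge$ for the cover $\{U_a\}$, and the latter totalises to $|\Inf(P_\bullet)|^\wedge$.

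In all cases, completing $\gamma$ now gives maps of filtered $A$-algebras
\[ \widehat{\gamma}:\widehat{\dR}_{B/A} \to \Omega^H_{B/A} \qquad \text{and} \qquad \widehat{\gamma}:\widehat{\dR}_{X/Y} \to \Omega^H_{X/Y}, \]
natural in $A \to B$ and in $f$ respectively.
\end{construction}

\begin{theorem}
\label{thm:main}
The map $\widehat{\gamma}$ is an equivalence of the underlying algebras
\begin{enumerate}[\upshape (1)]
\item for every finite type map $A \to B$ of noetherian $\Q$-algebras, and
\item for every finite type map $f:X \to Y$ of noetherian $\Q$-schemes.
\end{enumerate}
\end{theorem}

\subsection{The affine case}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Choose $T$ as in Lemma \ref{lem:tate}. Lemma \ref{lem:bar} identifies $\widehat{\gamma}$ with the completion of $\gamma_T$, and this is a quasi-isomorphism by Proposition \ref{prop:key}.
\end{proof}

\subsection{Globalisation}

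The map $\widehat{\gamma}$ is already defined on $X$, so the Tate resolutions need not be glued. We only have to compute sections over affine opens.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Keep $P_\bullet = G_\bullet \calO_X$, but now let $U = \Spec(B)$ be an affine open of $X$ mapping into an affine open $V = \Spec(A)$ of $Y$. For $\Phi \in \{\Hdg,\Inf\}$, functoriality gives maps
\begin{equation}
\label{eq:local}
|\Phi(G_\bullet B)|/\Fil^n \to R\Gamma\big(U,|\Phi(P_\bullet)|/\Fil^n\big),
\end{equation}
compatible with $n$ and with $\gamma$. We claim that they are equivalences. This can be checked on graded pieces. Recall that $M \simeq R\Gamma(U,\widetilde{M})$ for any complex $M$ of $B$-modules, bounded or not \cite[Tag 06Z0]{Stacks}.

For $\Phi = \Hdg$, the claim follows because the cotangent complex commutes with localisation \cite[\S II.2.3]{Ill71}, so that $\wedge^q L_{X/Y}|_U$ is the complex of sheaves associated to $\wedge^q L_{B/A}$.

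For $\Phi = \Inf$, choose a surjection $F = A[x_1,\dots,x_m] \to B$ with kernel $I$, and let $i:U \to \A^m_V$ be the corresponding immersion. Using $\alpha$ and $\beta$, we may replace the two filtered complexes in \eqref{eq:local} by $\Inf(F)$ and $\Inf(i^{-1}\calO_{\A^m_V})$. Now $\gr^n \Inf(F)$ is a complex of $B$-modules with terms $I^{n-q}\Omega^q_F/I^{n-q+1}\Omega^q_F$, and $\gr^n \Inf(i^{-1}\calO_{\A^m_V})$ is the associated complex of sheaves. This proves the claim.

As $R\Gamma(U,-)$ commutes with $R\lim$, the maps \eqref{eq:local} identify $R\Gamma(U,\widehat{\gamma})$ with the map $\widehat{\gamma}$ for $A \to B$. By part (1), the cone $C$ of $\widehat{\gamma}$ therefore satisfies $R\Gamma(U,C) \simeq 0$. The opens $U$ form a basis for the topology of $X$, and $\mathcal{H}^j(C)$ is the sheafification of $U \mapsto H^j(U,C)$. Hence $C \simeq 0$.
\end{proof}

\end{document}
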